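\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2.15em,itemsep=0.15em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\title{The Converse of Gross's Star Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

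\begin{document}

\begin{abstract}
Gross's star theorem of 1918 says that an inverse germ of a meromorphic
function in the plane continues along almost all rays. It remains true on
every Riemann surface without a Green function. We prove that it is true on
no other surface. If a surface has a Green function, then every nonempty
$F_\sigma$ set of directions, including the whole circle, is the exceptional
set of a holomorphic function on it. For the plane, and for every other open
surface without a Green function, we determine the stars themselves. A
starlike domain other than $\C$ occurs if and only if the Herglotz measure
of its Riemann map has support of logarithmic capacity zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\Delta(z,r)$ is the open disc with centre $z$ and radius $r$,
$\D$ is the unit disc and $\T$ is the unit circle. The letter $X$ stands for
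a connected open Riemann surface, and $\cO(X)$ for its holomorphic
functions. We call $X$ \emph{hyperbolic} if it has a Green function and
\emph{parabolic} otherwise.

Let $f$ be a meromorphic function on $X$ with a simple zero $x_0$, and let
$\phi$ be the germ of $f^{-1}$ with $\phi(0)=x_0$. Let $R(\theta)$ be the
supremum of those $r$ for which $\phi$ continues along $[0,re^{i\theta}]$
as a holomorphic map into $X$. The \emph{Gross star} and the
\emph{exceptional set} are
\[
 S(f,\phi)=\{te^{i\theta}:0\le t<R(\theta)\},
 \qquad
 E(f,\phi)=\{e^{i\theta}:R(\theta)<+\infty\}.
\]
The Gross star is a domain, on which $\phi$ extends to an injective map with
$f\circ\phi=\id$. Hence $R$ is lower semicontinuous and $E(f,\phi)$ is an
$F_\sigma$ set. It can be empty only if $X$ is conformally equivalent to
$\C$.

Gross \cite{Gross} showed that $E(f,\phi)$ has measure zero when $X=\C$. The
extension to all parabolic surfaces is classical; see \cite{Noshiro,Tsuji}.
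Attempts to find the limits of this theorem have taken two directions. The
first concerns the surface. Kuramochi \cite{Kuramochi53} studied the
conclusion of the theorem on larger classes of surfaces. It is known to fail
on particular hyperbolic surfaces: Stephenson \cite{Stephenson} found an
inner function, and Nadi \cite{Nadi2} an implicit function defined by an
entire relation, for which every direction is exceptional.

The second direction concerns the star. Kuramochi \cite{Kuramochi63} and
Nagasaka constructed parabolic surfaces with prescribed exceptional sets.
Their surfaces depend on the set and are not the plane, and they asked, as
did Eremenko \cite[Problem~1.32]{HL}, whether the plane imposes further
restrictions; see \cite[Section~1]{Nadi1} for this history. Nadi
\cite{Nadi1} recently found, for each $s<1$, an entire function whose
exceptional set has positive $s$-dimensional Hausdorff measure. Both
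directions are part of the following question.

\medskip
\noindent\textbf{The inverse problem.}
On which Riemann surfaces does Gross's theorem hold, and which domains are
Gross stars on those surfaces?
\medskip

We answer both parts.

\begin{theorem}\label{thm:hyp}
Let $X$ be hyperbolic. For every nonempty $F_\sigma$ set $A\subseteq\T$
there are $f\in\cO(X)$ and an inverse germ $\phi$ with $E(f,\phi)=A$. For
$A=\T$, they can be chosen so that $S(f,\phi)$ is bounded.

Consequently, an open Riemann surface is parabolic if and only if the
conclusion of Gross's theorem holds for all holomorphic functions on it.
\end{theorem}

The surface is arbitrary. It may have infinite genus and carry no
nonconstant positive harmonic function \cite{SarioNakai}. The closest
earlier criterion that we know is due to \v Sari\'c \cite{Saric}, who
characterized parabolicity by the recurrence of almost all trajectories of
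integrable holomorphic quadratic differentials. Gross's theorem concerns the
differentials $(df)^2$ with $f$ single-valued, and on many hyperbolic
surfaces no nonzero differential of this form is integrable.

By a \emph{star} we mean a domain $S\subsetneq\C$ that is starlike with
respect to the origin. By the Herglotz representation, the stars are exactly
the domains $c\chi_\mu(\D)$, where $c>0$, $\mu$ is a probability measure on
$\T$, and $\chi_\mu$ is the univalent function
\begin{equation}\label{eq:chi}
 \chi_\mu(\zeta)=\zeta\exp\left(-2\int_\T
 \Log(1-\overline\xi\zeta)\dd\mu(\xi)\right).
\end{equation}
The star determines $\mu$, which we call its \emph{Herglotz measure}.

\begin{theorem}\label{thm:par}
For a star $S$ with Herglotz measure $\mu$, the following are equivalent.
\begin{enumerate}
\item The closed support of $\mu$ has logarithmic capacity zero.
\item $S$ is a Gross star of an entire function without critical points.
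\item On every open Riemann surface, $S$ is a Gross star of a holomorphic
function.
\item On some parabolic open Riemann surface, $S$ is a Gross star of a
meromorphic function.
\end{enumerate}
\end{theorem}

Thus the plane imposes no restriction beyond parabolicity, either on the
exceptional directions or on the points at which the continuations stop.

Several of our tools have earlier sources. Starlike maps built from
logarithmic potentials were used by Mori, by Ohtsuka \cite{Ohtsuka} and by
Nadi \cite{Nadi1}. From \cite{Nadi1} we also take the classical device of
applying uniform approximation twice to obtain a weighted error. Green lines
are due to Brelot and Choquet \cite{BC}. Approximation alone would move the
endpoints of the rays, so in both proofs we remove the error by a change of
variable. In Theorem~\ref{thm:hyp} this is done as in Tougeron's implicit
function theorem \cite{Tougeron}. In Theorem~\ref{thm:par} we combine the
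exhaustion of Rosay and Rudin \cite{RR} with quasiconformal corrections, in
the spirit of the model theorems of Rempe and Bishop \cite{Bishop}; see
\cite{Richards} for compact sets.

Section~\ref{sec:prelim} contains the facts on boundary behaviour and
approximation that both proofs need. In Section~\ref{sec:domain} we
construct a thin simply connected region in a hyperbolic surface that
reaches infinity along a set of positive capacity. The two theorems are
proved in Sections~\ref{sec:hyp} and~\ref{sec:par}.

\section{Starlike domains and approximation sets}\label{sec:prelim}

For a probability measure $\mu$ with compact support, put
\[
 U^\mu(z)=\int\log\frac1{|z-\xi|}\dd\mu(\xi),
 \qquad I(\mu)=\int U^\mu\dd\mu .
\]
A Borel set is \emph{polar}, or of capacity zero, if it carries no such
measure with $I(\mu)<+\infty$. Countable unions of polar sets are polar. The
equilibrium measure $\lambda$ of a nonpolar compact set satisfies
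$U^\lambda\le I(\lambda)<+\infty$ everywhere.

Let $\mu$ be a probability measure on $\T$, regarded also as a
$2\pi$-periodic measure on $\R$. We have
$|\chi_\mu(\zeta)|=|\zeta|e^{2U^\mu(\zeta)}$. Since $|1-r\xi|^2/r$ decreases
on $0<r<1$, monotone convergence gives $U^\mu(r\xi)\to U^\mu(\xi)$ as
$r\to1$, for every $\xi\in\T$. By bounded convergence in \eqref{eq:chi}, the
limit $V_\mu(t)=\lim_{r\to1}\arg\chi_\mu(re^{it})$ exists for all $t$, and
\begin{equation}\label{eq:V}
 V_\mu(t)-V_\mu(s)=\pi\mu([s,t])+\pi\mu((s,t))\qquad(s<t).
\end{equation}
Put $v_\mu(e^{it})=e^{iV_\mu(t)}$. If $\mu$ has no atoms, then $v_\mu$ is a
continuous monotone map of $\T$ onto itself which carries $\mu$ to
normalized arclength. In that case all but countably many points have a
single preimage, and this preimage lies in $\supp\mu$.

For a star $S$, let $E(S)$ be the set of $\eta\in\T$ for which
$r_\eta=\sup\{t:t\eta\in S\}$ is finite. We call $r_\eta\eta$ the \emph{tip}
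of $S$ in the direction $\eta$.

\begin{lemma}\label{lem:tips}
Let $S=\chi_\mu(\D)$ and $\eta\in E(S)$. As $t\to r_\eta^-$, the curve
$\chi_\mu^{-1}(t\eta)$ converges to a point $\xi\in\T$ with
$v_\mu(\xi)=\eta$ and $e^{2U^\mu(\xi)}=r_\eta$. If $\xi\notin\supp\mu$, then
$\chi_\mu$ is holomorphic at $\xi$ and $\chi_\mu'(\xi)=0$. Moreover,
\begin{equation}\label{eq:ES}
 E(S)=\{v_\mu(\xi):\xi\in\T,\ U^\mu(\xi)<+\infty\}.
\end{equation}
\end{lemma}

\begin{proof}
By the theorems of Koebe and Lindel\"of \cite[Section~2.5]{Pommerenke}, the
curve has an endpoint $\xi$, and the radial limit of $\chi_\mu$ at $\xi$ is
the tip. This proves the first assertion and one inclusion in
\eqref{eq:ES}. The other inclusion holds because a finite radial limit
belongs to $\partial S$. If $\xi\notin\supp\mu$, then $V_\mu$ is constant on
an arc about $\xi$. Thus $\chi_\mu$ maps this arc into
$\{t\eta:t\ge r_\eta\}$ and maps $\xi$ to the endpoint. Hence
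$\chi_\mu'(\xi)=0$.
\end{proof}

A curve in $X$ \emph{tends to infinity} if it eventually leaves every
compact set. For an injective holomorphic map $\psi\colon\D\to X$, define
the Borel set
\[
 B(\psi)=\{\xi\in\T:\psi(r\xi)\to\infty\text{ in $X$ as }r\to1\}.
\]
We need the following versions of theorems of Beurling and Lindel\"of.

\begin{lemma}\label{lem:B}
Let $\psi\colon\D\to X$ be injective and holomorphic.
\begin{enumerate}
\item If $X$ is parabolic, then $B(\psi)$ is polar.
\item If $X$ is hyperbolic and $\psi$ tends to infinity along some curve
that ends at $\xi\in\T$, then $\xi\in B(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\psi$ is injective, composition with $\psi$ does not increase
Dirichlet integrals.

(i) Exhaust $X$ by compact sets $X_n$. By parabolicity there are smooth
compactly supported functions $0\le u_n\le1$ with $u_n=1$ on $X_n$ and
Dirichlet integral at most $4^{-n}$. The function
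$u=\sum_n(1-u_n)\circ\psi$ is smooth and nonnegative on $\D$, has finite
Dirichlet integral, and tends radially to $+\infty$ on $B(\psi)$. Let
$a_k(r)$ be the Fourier coefficients of $\xi\mapsto u(r\xi)$. Dirichlet's
principle bounds $\sum|k||a_k(r)|^2$ independently of $r$, and the
Cauchy--Schwarz inequality bounds $a_0(r)$. If a probability measure $\nu$
on $\T$ has finite energy, then
$\sum_{k\ne0}|\widehat\nu(k)|^2/|k|=2I(\nu)<+\infty$. Hence
$\int u(r\xi)\dd\nu(\xi)$ is bounded, and Fatou's lemma gives
$\nu(B(\psi))=0$.

(ii) Suppose that $d_k\to0$ and that the points $\psi((1-d_k)\xi)$ stay in a
compact set. The Poincar\'e metric of $X$ is complete. By the Schwarz--Pick
lemma, the images of the discs $\Delta((1-d_k)\xi,d_k/2)$ therefore lie in
one compact set. Take a smooth compactly supported function on $X$ equal to
one on that set, and let $u$ be its composition with $\psi$. For large $k$
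and $d_k/2<\rho<3d_k/2$, the function $u$ takes both values $0$ and $1$ on
the arc $\D\cap\partial\Delta(\xi,\rho)$. Its Dirichlet integral over
$\D\cap\Delta(\xi,2d_k)$ is then at least
$\int_{d_k/2}^{3d_k/2}(\pi\rho)^{-1}\dd\rho=\pi^{-1}\log3$. This is
impossible, since the Dirichlet integral over $\D$ is finite.
\end{proof}

A \emph{hole} of a closed set $F\subset X$ is a relatively compact component
of $X\setminus F$. We call $F$ an \emph{Arakelian set} if it has no holes
and, for each compact $K$, the union of the holes of $F\cup K$ is relatively
compact. Equivalently, the complement of $F$ in the one-point
compactification of $X$ is connected and locally connected. Arakelian's
theorem fails on general surfaces. Scheinberg proved it for sets that have a
neighbourhood whose components are of finite genus
\cite{Scheinberg78,Scheinberg79}. We use the following case.

\begin{theorem}[Scheinberg]\label{thm:scheinberg}
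Let $F\subset X$ be an Arakelian set that is contained in a simply connected
subdomain of $X$. Every function continuous on $F$ and holomorphic in
$F^\circ$ is a uniform limit on $F$ of functions in $\cO(X)$.
\end{theorem}

\begin{lemma}\label{lem:bordered}
Suppose that the closed set $F\subset X$ is a smooth two-dimensional
submanifold with boundary, and that no component of $\partial F$ is compact.
Then $F$ is an Arakelian set.
\end{lemma}

\begin{proof}
The components of $\partial F$ form a locally finite family of properly
embedded lines. Let $K$ be compact. For each of the finitely many lines that
meet $K$, add to $K$ the smallest subarc containing the intersection. Call
the resulting compact set $K'$.

Let $O$ be a hole of $F\cup K$. Near a point of $\partial F\setminus K$, the
complement of $F\cup K$ is a half-disc. So a subarc of
$\partial F\setminus K$ that meets $\partial O$ is contained in $\partial O$
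and is relatively compact. It follows that $\partial O\subseteq K'$, and $O$
is a hole of $K'$. If $K$ is empty, there is no such $O$. In general, the
holes of a compact set have relatively compact union \cite[\S23]{Forster}.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $F$ be a simply connected set as in Lemma~\ref{lem:bordered}, contained
in a simply connected domain $W\subset X$. If $g,H\in\cO(W)$ and
$H\not\equiv0$, there is $f\in\cO(X)$ with $|f-g|\le|H|$ on $F$.
\end{lemma}

\begin{proof}
The zeros of $H$ in $F$ form a closed discrete subset of $X$. The
Weierstrass and Mittag-Leffler theorems on $X$ \cite[\S26]{Forster} give
$H_0\in\cO(X)$ with exactly these zeros and multiplicities, and
$f_0\in\cO(X)$ such that $(g-f_0)/H_0$ is holomorphic on $W$. The function
$H/H_0$ has a continuous logarithm on $F$. By Theorem~\ref{thm:scheinberg},
choose $k_0\in\cO(X)$ with $|k_0-\log(H/H_0)|<1$ on $F$. Then
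$H_1=H_0e^{k_0-1}$ satisfies $|H_1|\le|H|$ on $F$. Now choose
$k_1\in\cO(X)$ with $|k_1-(g-f_0)/H_1|<1$ on $F$, and put $f=f_0+H_1k_1$.
\end{proof}

\section{Construction of a domain in a hyperbolic surface}\label{sec:domain}

In this section and the next, $X$ is hyperbolic. We look for an embedded
disc that reaches infinity on a boundary set of positive capacity. The set
must also be thin, in the sense of \eqref{eq:carleson}, so that a
holomorphic weight can vanish on it.

\begin{proposition}\label{prop:disc}
There are an injective holomorphic map $\psi\colon\D\to X$ and a nonpolar
compact set $K\subset\T$, containing the cube roots of unity, such that
$\psi(r\xi)\to\infty$ uniformly for $\xi\in K$ as $r\to1$, and
\begin{equation}\label{eq:carleson}
 \int_\T\log\dist(\xi,K)\,|\mathrm d\xi|>-\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be a Green function of $X$ with pole $o$. Near each point there is a
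holomorphic function $H$ with $|H|=e^{-G}$, unique up to a unimodular
factor. At $o$ it has a simple zero. Let $\phi_0$ be its inverse germ there,
and continue $\phi_0$ along each ray as far as possible. We obtain a
holomorphic map $\phi_0\colon\Sigma\to X$ on a starlike domain. The identity
$e^{-G(\phi_0(w))}=|w|$ persists under continuation, so
$\Sigma\subseteq\D$.

The images of the rays, with time parameter $\log|w|$, are integral curves
of $-\nabla G/|\nabla G|^2$. If $\phi_0(w)=\phi_0(w')$, then $|w|=|w'|$, and
uniqueness of integral curves gives $\phi_0(tw)=\phi_0(tw')$ for $0<t<1$.
Taking $t$ small, we get $w=w'$. Thus $\phi_0$ is injective.

The image of a ray has finite length in the metric $|dH|$, whose zeros are
isolated. It therefore tends to infinity or converges to a point $x\in X$.
In the second case $dH(x)=0$, since otherwise $\phi_0$ would continue
through the tip. There are countably many such points, and finitely many
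gradient lines end at each. Hence $\phi_0$ tends to infinity along all but
countably many rays of $\Sigma$.

Write $\Sigma=c\chi_\nu(\D)$ and $\psi_0=\phi_0\circ(c\chi_\nu)$. As
$\Sigma$ is bounded, $U^\nu$ is bounded above on $\T$. So $\nu$ has finite
energy and no atoms. By Lemmas~\ref{lem:tips} and~\ref{lem:B}(ii), for all
but countably many $\eta$ the set $v_\nu^{-1}(\eta)$ is a single point of
$B(\psi_0)$. Therefore
\begin{equation}\label{eq:fullmass}
 \nu(B(\psi_0))=1 .
\end{equation}

We next move this set into a fixed Cantor set. Let $C$ be the image of the
ternary Cantor set under $t\mapsto e^{it}$, and let $\lambda$ be its
equilibrium measure. Since $C$ is uniformly perfect, its Green function is
H\"older continuous \cite{Siciak}: there are $c_1,\alpha>0$ with
\[
 0\le I(\lambda)-U^\lambda(z)\le c_1\dist(z,C)^\alpha .
\]
By Jensen's formula, $\lambda(\Delta(\xi,r))\log2\le c_1(2r)^\alpha$ for
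$\xi\in C$. Thus $v_\lambda$ is H\"older continuous with exponent $\alpha$.

The function $\sigma=e^{-2I(\lambda)}\chi_\lambda$ maps $\D$ univalently
into $\D$. Outside a countable set, each $\eta\in\T$ has a single preimage
$b(\eta)\in C$ under $v_\lambda$. Since $U^\lambda=I(\lambda)$ on $C$,
Lemma~\ref{lem:tips} shows that $[0,\eta)\subset\sigma(\D)$ and that
$\sigma^{-1}(t\eta)\to b(\eta)$ as $t\to1$. If also $\eta\in B(\psi_0)$,
then $b(\eta)\in B(\psi_0\circ\sigma)$ by Lemma~\ref{lem:B}(ii). The map $b$
is monotone and satisfies
$|b(\eta)-b(\eta')|\ge c_2|\eta-\eta'|^{1/\alpha}$ with $c_2>0$. Hence
$b_*\nu$ has finite energy, and by \eqref{eq:fullmass} it is carried by
$C\cap B(\psi_0\circ\sigma)$.

Choose an automorphism $T$ of $\D$ that sends the cube roots of unity into
this last set, and put $\psi=\psi_0\circ\sigma\circ T$. By
Lemma~\ref{lem:B}(ii), $T^{-1}(C)\cap B(\psi)$ contains those roots and
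carries a probability measure of finite energy. Egorov's theorem gives a
compact subset of positive measure on which $\psi(r\xi)\to\infty$ uniformly.
Let $K$ be its union with the three roots. Finally, \eqref{eq:carleson}
holds for $C$ because $\sum n(2/3)^n<+\infty$. It therefore holds for
$T^{-1}(C)$ and for its subset $K$.
\end{proof}

Fix $\psi$ and $K$. For each component $J$ of $\T\setminus K$, let
$\omega_J$ be its harmonic measure in $\D$. The level curves of $\omega_J$
are circular arcs joining the endpoints of $J$. The sets $\{\omega_J>1/2\}$
are pairwise disjoint hyperbolic half-planes, and they miss the origin
because $\omega_J(0)\le1/3$. Put
\[
 D=\{w\in\D:\omega_J(w)<\tfrac34\text{ for all }J\},
 \qquad
 F=\{w\in\D:\omega_J(w)\le\tfrac78\text{ for all }J\}.
\]
Then $D$ is the Jordan domain bounded by $K$ and the arcs
$\{\omega_J=3/4\}$. The set $F$ is a simply connected surface whose boundary
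curves are the open arcs $\{\omega_J=7/8\}$. Harnack's inequality for
$1-\omega_J$ gives
\begin{equation}\label{eq:room}
 \Delta\bigl(w,\tfrac13(1-|w|)\bigr)\subset F
 \qquad(w\in\overline D\cap\D).
\end{equation}

\begin{lemma}\label{lem:F}
The map $\psi|_F$ is proper, so $\psi(F)$ satisfies the assumptions of
Lemma~\ref{lem:weight} with $W=\psi(\D)$. There is a zero-free
$h\in\cO(\D)$ with $|h(w)|\le1-|w|$ on $F$.
\end{lemma}

\begin{proof}
Let $w\in F$ and $\delta=\dist(w,K)$. If $\delta>1-|w|$, the arc
$\T\cap\Delta(w,\delta)$ lies in one $J$. Integrating the Poisson kernel
over the rest of $\T$ gives
$1/8\le1-\omega_J(w)\le c(1-|w|)/\delta$ with an absolute constant $c$. Thus
there is a constant $a$ with
\[
 \dist(w,K)\le a(1-|w|)\qquad(w\in F).
\]
Each $w\in F$ is therefore within bounded hyperbolic distance of $|w|\xi$
for some $\xi\in K$. Proposition~\ref{prop:disc} and the Schwarz--Pick lemma
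show that $\psi(w)\to\infty$ as $|w|\to1$ in $F$.

By \eqref{eq:carleson}, there is an outer function $h$ with boundary modulus
$\dist(\cdot,K)/a$. Comparison with the outer functions $w-\xi$, where
$\xi\in K$, gives $a|h(w)|\le\dist(w,K)$ in $\D$.
\end{proof}

Let $\kappa\colon\overline D\to\overline\D$ be a homeomorphism that is
conformal in $D$ and fixes the origin. Put $Z=\kappa(K)$.

\begin{lemma}\label{lem:kappa}
The map $\kappa|_D$ extends to a univalent map
$\kappa\colon\D\to\C\setminus Z$. The compact set $Z$ is not polar.
\end{lemma}

\begin{proof}
Reflection in the arc $\{\omega_J=3/4\}$ interchanges $\{3/4<\omega_J<1\}$
and $\{1/2<\omega_J<3/4\}$. The sets of the second kind are disjoint subsets
of $D\setminus\{0\}$. Schwarz reflection therefore extends $\kappa$ to $\D$,
and maps the sets of the first kind univalently onto disjoint subsets of
$\C\setminus\overline\D$. The arcs themselves are mapped onto the components
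of $\T\setminus Z$. This proves the first assertion.

For $\xi\in K$, the radius $[0,\xi)$ lies in each closed hyperbolic
half-plane $\{\omega_J\le1/2\}$, and hence in $D$. So $\kappa(r\xi)$
converges to a point of $Z$. If $Z$ were polar, then $\C\setminus Z$ would
be parabolic, and Lemma~\ref{lem:B}(i), applied to $\kappa$, would make $K$
polar.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}\label{sec:hyp}

We first show that the set $Z$ supplies a large family of Gross stars.

\begin{proposition}\label{prop:realize}
For every probability measure $\mu$ on $Z$, there are $f\in\cO(X)$ and an
inverse germ $\phi$ with $S(f,\phi)=\chi_\mu(\D)$.
\end{proposition}

\begin{proof}
Put $S=\chi_\mu(\D)$. Since $\kappa$ omits $Z$, the function
\[
 g(w)=\kappa(w)\exp\left(-2\int_Z
 \log\bigl(1-\overline\xi\kappa(w)\bigr)\dd\mu(\xi)\right)
\]
is holomorphic in $\D$, where the logarithms are chosen to vanish at $w=0$.
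On $D$ it equals $\chi_\mu\circ\kappa$, so it maps $D$ conformally onto $S$.
Koebe's theorems give
\[
 |\kappa(w)|\le\frac{|\kappa'(0)|}{(1-|w|)^2},
 \qquad
 \dist(\kappa(w),Z)\ge\frac{|\kappa'(0)|}{16}(1-|w|)^2 .
\]
Hence $g(w)=O((1-|w|)^{-6})$. By Cauchy's estimates there is $M>0$ such
that, for $w\in\D$ and $d=1-|w|$,
\begin{equation}\label{eq:cauchy}
 |g'(w)|\le Md^{-7},
 \qquad
 |g''|\le Md^{-8}\quad\text{on }\overline{\Delta(w,d/4)} .
\end{equation}

Let $\eps=(4/5)^8/(16M)$. Lemmas~\ref{lem:weight} and~\ref{lem:F} give
$f\in\cO(X)$ with $|f\circ\psi-g|\le\eps|g'|^2|h|^8$ on $F$. Thus
\begin{equation}\label{eq:error}
 f\circ\psi=g+(g')^2k,
 \qquad |k(w)|\le\eps(1-|w|)^8
 \qquad\text{on }F^\circ,
\end{equation}
where $k$ is holomorphic in $F^\circ$.

We now remove the error. Fix $w\in D$, and put $d=1-|w|$ and
$\rho=d^8/(4M)$. For $|u|\le\rho$, the point $z=w+g'(w)u$ satisfies
$|z-w|\le d/4$ and lies in $F^\circ$ by \eqref{eq:room}. Taylor's formula
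gives
\[
 g'(z)=g'(w)(1+ub_1),
 \qquad
 g(z)-g(w)=g'(w)^2(u+u^2b_2),
\]
where
\[
 b_1=\int_0^1g''(w+sg'(w)u)\dd s,
 \qquad
 b_2=\int_0^1(1-s)g''(w+sg'(w)u)\dd s .
\]
By \eqref{eq:error}, the equation $f(\psi(z))=g(w)$ becomes
\begin{equation}\label{eq:u}
 u+u^2b_2+(1+ub_1)^2k(z)=0 .
\end{equation}
From \eqref{eq:cauchy} we get $|ub_1|\le1/4$ and $|u^2b_2|\le\rho/8$. Also
$|k(z)|\le\eps(5d/4)^8=\rho/4$. The last two terms in \eqref{eq:u} therefore
have total modulus at most $33\rho/64$. By Rouch\'e's theorem, \eqref{eq:u}
has exactly one root $u(w)$ in $|u|<\rho$, and this root is simple. The
equation is holomorphic in $(w,u)$ and $\rho$ is continuous in $w$, so
$u(w)$ is holomorphic in $D$. The map $\gamma(w)=w+g'(w)u(w)$ sends $D$ into
$F$ and satisfies
\begin{equation}\label{eq:gamma}
 f\circ\psi\circ\gamma=g,
 \qquad
 |\gamma(w)-w|\le\min\left\{\frac{1-|w|}4,\frac{|g'(w)|}{4M}\right\}.
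\end{equation}
Put $\phi=\psi\circ\gamma\circ(g|_D)^{-1}$. Then $f\circ\phi=\id$ on $S$,
so $S\subseteq S(f,\phi)$.

It remains to see that $\phi$ does not continue through any tip of $S$. As a
point moves along a ray to the tip, its preimage $w\in D$ under $g$
converges to $w_*=\kappa^{-1}(\xi)\in\partial D$, where $\xi$ is given by
Lemma~\ref{lem:tips}. If $\xi\in Z$, then $|w|\to1$. By \eqref{eq:gamma},
$|\gamma(w)|\to1$, and $\phi$ tends to infinity by Lemma~\ref{lem:F}. If
$\xi\notin Z$, then $w_*\in F^\circ$, and $g'(w_*)=0$ by
Lemma~\ref{lem:tips}. Now \eqref{eq:gamma} gives $\gamma(w)\to w_*$, while
\eqref{eq:error} gives $(f\circ\psi)'(w_*)=0$. Thus $\phi$ tends to a
critical point of $f$. A holomorphic continuation with $f\circ\phi=\id$ is
impossible in both cases.
\end{proof}

The exceptional set is now controlled by the choice of $\mu$.

\begin{lemma}\label{lem:measure}
Let $Z\subset\T$ be compact and nonpolar, and let $A\subseteq\T$ be a
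nonempty $F_\sigma$ set. There is a probability measure $\mu$ on $Z$ such
that $E(\chi_\mu(\D))$ is a rotation of $A$.
\end{lemma}

\begin{proof}
We may assume that $1\in A$. Write
\[
 A^*=\{x\in[0,1]:e^{2\pi ix}\in A\}=\bigcup_{n\ge0}A_n
\]
with increasing compact sets $A_n$ and $A_0=\{0,1\}$. Choose a nonpolar
compact set $Y\subset\R$ with $\diam Y<1$ and $e^{iY}\subseteq Z$. We
construct a nondecreasing function $\beta\colon(0,1)\to Y$ which is
continuous at each point outside $A^*$ and satisfies
\begin{equation}\label{eq:beta}
 \int_0^1\log\frac1{|\beta(x)-\beta(y)|}\dd y<+\infty
 \quad\Longleftrightarrow\quad x\in A^* .
\end{equation}

The components of $[0,1]\setminus A_n$ are called intervals of level $n$. To
each interval $J$ of level $n$ we attach a nonpolar compact set
$Y_J\subseteq Y$ with $\diam Y_J\le e^{-n/|J|}$. An interval that occurs at
several levels is treated separately at each. Begin with $Y_{(0,1)}=Y$ at
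level zero.

Given $Y_J$ at level $n$, let $q_J\colon J\to Y_J$ be a nondecreasing map
that carries normalized Lebesgue measure on $J$ to the equilibrium measure
of $Y_J$. That measure has no atoms, so $q_J$ is strictly increasing. Put
$\beta=q_J$ on $J\cap A_{n+1}$. If $J'\subseteq J$ has level $n+1$, the
closure of the image under $q_J$ of the middle third of $J'$ has positive
equilibrium measure. Choose for $Y_{J'}$ a nonpolar compact subset of it
with the required diameter. Finally, for $x\notin A^*$, let $\beta(x)$ be
the common point of the nested sets $Y_J$ with $x\in J$.

By construction, $\beta$ is nondecreasing and $\beta(J)\subseteq Y_J$. Let
$x\notin A^*$. Then $\beta$ is continuous at $x$. The integrand in
\eqref{eq:beta} is positive, and the interval of level $n$ that contains $x$
contributes at least $n$. So the integral is infinite.

Now let $x\in J\cap A_{n+1}$, where $J$ has level $n$. We claim that
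\begin{equation}\label{eq:third}
 |\beta(y)-\beta(x)|\ge
 \left|q_J\Bigl(\frac{2x+y}3\Bigr)-q_J(x)\right|\qquad(y\in J).
\end{equation}
This is clear for $y\in A_{n+1}$. If $y$ lies in an interval $(a,b)$ of
level $n+1$ with $x\le a$, then
$\beta(y)\ge q_J((2a+b)/3)\ge q_J((2x+y)/3)$. The case $b\le x$ is
symmetric. Since the equilibrium potential of $Y_J$ is bounded above,
\eqref{eq:third} shows that the integral over $J$ is finite. Outside $J$ the
integrand is bounded, by \eqref{eq:third} and monotonicity. This proves
\eqref{eq:beta}.

Let $\mu$ be the image of Lebesgue measure on $(0,1)$ under $e^{i\beta}$.
Put $s_0=\min Y-1$, and consider those $s\in[s_0,s_0+2\pi)$ for which
$U^\mu(e^{is})<+\infty$. They are not atoms of $\mu$, so \eqref{eq:V} gives
\[
 V_\mu(s)=V_\mu(s_0)+2\pi x(s),
 \qquad x(s)=|\{y:\beta(y)<s\}| .
\]
The value $x(s)=0$ is attained at $s=s_0$. By \eqref{eq:beta} and
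\eqref{eq:third}, each $x\in A^*\cap(0,1)$ is attained at $s=\beta(x)$. If
$x(s)=x\notin A^*$, continuity of $\beta$ at $x$ forces $s=\beta(x)$, and
then $U^\mu(e^{is})=+\infty$ by \eqref{eq:beta}, a contradiction. Formula
\eqref{eq:ES} now gives $E(\chi_\mu(\D))=e^{iV_\mu(s_0)}A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
The set $Z$ is nonpolar by Lemma~\ref{lem:kappa}. Apply
Proposition~\ref{prop:realize} to the measure of Lemma~\ref{lem:measure},
and multiply $f$ by a unimodular constant. This gives $E(f,\phi)=A$. If
instead $\mu$ is the equilibrium measure of $Z$, then
$|\chi_\mu|\le e^{2I(\mu)}$ and the Gross star is bounded. The last
assertion follows, because Gross's theorem holds on parabolic surfaces; see
also Remark~\ref{rem:final}.
\end{proof}

\section{Proof of Theorem~\ref{thm:par}}\label{sec:par}

Multiplying the functions by positive constants, we may assume that
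$S=\chi(\D)$, where $\chi=\chi_\mu$. Each of (ii) and (iii) implies (iv). We
next show that (iv) implies (i).

\begin{proposition}\label{prop:necessary}
If $S=S(f,\phi)$ for a meromorphic function $f$ on a parabolic surface $X$,
then $\supp\mu$ is polar.
\end{proposition}

\begin{proof}
Put $\psi=\phi\circ\chi$. Let $P$ be the set of $\xi\in\T$ at which $\chi$
tends radially to infinity, or $\psi$ tends radially to infinity or to a
critical point of $f$. There are countably many critical points $x$. Each is
omitted by $\psi$, and $X\setminus\{x\}$ is parabolic. Applying
Lemma~\ref{lem:B}(i) in $\C$, in $X$ and in these surfaces, we see that $P$
is polar. We show that $\supp\mu\subseteq P$.

Let $\xi\in\T\setminus P$. Then $\chi(r\xi)$ converges to a finite point
$w_*\in\partial S$, and $\psi(r\xi)$ has a limit point $x\in X$ with
$f(x)=w_*$. As $f^{-1}(w_*)$ is discrete, $\psi(r\xi)\to x$. Hence $x$ is
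not critical. Choose a small open polar rectangle
$\Pi=\{te^{i\theta}:t\in J_1,\ \theta\in J_2\}$ about $w_*$ and a branch
$\phi_*$ of $f^{-1}$ on $\Pi$ with $\phi_*(w_*)=x$. For $r$ near one,
$\chi(r\xi)$ lies in a fixed component $\Pi'$ of $S\cap\Pi$, and
$\phi=\phi_*$ on $\Pi'$.

If a ray meets $\Pi'$, then $\phi_*$ continues $\phi$ along this ray across
$\Pi$. Since $S$ is the Gross star, the whole intersection of the ray with
$\Pi$ lies in $\Pi'$. Thus $\Pi'=\{te^{i\theta}:t\in J_1,\ \theta\in J_2'\}$
for an open interval $J_2'\subseteq J_2$. The point $w_*$ lies on an open
radial side of $\Pi'$, and this side is contained in $\partial S$. By
reflection, $\chi^{-1}|_{\Pi'}$ extends conformally across that side and
sends $w_*$ to $\xi$. So $\chi$ extends across an arc about $\xi$ and has
constant argument on it. By \eqref{eq:V}, $\xi\notin\supp\mu$.
\end{proof}

A polar set need not satisfy \eqref{eq:carleson}, so the weights of
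Section~\ref{sec:hyp} are not available for the converse. We prove instead a
form of Arakelian's theorem in which the variable is perturbed and the
values are kept. We use the following case of
\cite[Theorem~2.1]{Forstneric}: a function that is holomorphic and locally
univalent near a compact set with connected complement in $\C$ is a uniform
limit on that set of locally univalent entire functions.

\begin{lemma}\label{lem:step}
Let $L\subset\C$ be closed and without holes, and let $g$ be holomorphic and
locally univalent on an open set $U_0\supset L$. Let $\Delta$ be an open
disc and $\eps>0$. There are a homeomorphism $\Psi$ of $\C$, holomorphic
near $L$, and a locally univalent holomorphic function $\widetilde g$ near
$\Psi(L\cup\Delta)$, such that $|\Psi-\id|<\eps$ on $\C$ and
$\widetilde g\circ\Psi=g$ on $L$.
\end{lemma}

\begin{proof}
The compact set $L\cap\overline\Delta$ has connected complement. Choose a
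compact neighbourhood $L'\subset U_0$ of it with connected complement.
Choose also a smooth function $\tau$, supported in the interior of $L'$,
that equals one on an open set $U_1\supset L\cap\overline\Delta$. Let $p_j$
be locally univalent entire functions that converge to $g$ uniformly on
$L'$. Since $g'\ne0$, for large $j$ there are holomorphic maps $\alpha_j$ on
a fixed neighbourhood of $\supp\tau$ such that $p_j\circ\alpha_j=g$ and
$\alpha_j\to\id$ uniformly. The maps
\[
 \gamma_j=\id+\tau\,(\alpha_j-\id)
\]
tend to the identity in $C^1(\C)$, and are diffeomorphisms for large $j$.

The open set $U=U_1\cup(U_0\setminus\overline\Delta)$ contains $L$, and
$U\cap\Delta\subseteq U_1$. Define $h_j=p_j$ on $\gamma_j(\Delta)$ and
$h_j=g\circ\gamma_j^{-1}$ on $\gamma_j(U)$. The definitions agree on the
overlap, so $h_j$ is a local diffeomorphism. Extend its Beltrami coefficient
by zero to $\C$. These coefficients are supported in a fixed compact set and
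tend to zero uniformly. The quasiconformal maps $\omega_j(z)=z+O(1/z)$ with
these coefficients therefore tend to the identity uniformly on $\C$. For
large $j$, put $\Psi=\omega_j\circ\gamma_j$ and
$\widetilde g=h_j\circ\omega_j^{-1}$. Then $\widetilde g$ is holomorphic and
locally univalent on $\Psi(U\cup\Delta)$, and $\widetilde g\circ\Psi=g$ on
$U$. This identity also shows that $\Psi$ is holomorphic in $U$.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $N\subset\C$ be an Arakelian set, and let $g$ be holomorphic and locally
univalent near $N$. There are a locally univalent entire function $f$ and a
homeomorphism $\Phi$ of $\C$, holomorphic in $N^\circ$, such that
$|\Phi-\id|\le1/2$ on $\C$ and $f\circ\Phi=g$ on $N$.
\end{proposition}

\begin{proof}
Put $L_0=N$. For $n\ge1$, let $L_n$ be the union of
$N\cup\overline{\Delta(0,n)}$ and its holes. These sets are closed,
increasing and without holes, and $L_n\setminus N$ is bounded.

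Start with $\Phi_0=\id$ and $g_0=g$. Suppose that $\Phi_n$ is a
homeomorphism of $\C$ and that $g_n$ is holomorphic and locally univalent
near $\Phi_n(L_n)$. Apply Lemma~\ref{lem:step} to these data, with
$\eps=2^{-n-2}$ and a disc that contains $\Phi_n(L_{n+1}\setminus L_n)$. Put
$\Phi_{n+1}=\Psi\circ\Phi_n$ and $g_{n+1}=\widetilde g$. Then
\begin{equation}\label{eq:consistent}
 g_{n+1}\circ\Phi_{n+1}=g_n\circ\Phi_n\quad\text{on }L_n,
\end{equation}
and $\Phi_m\circ\Phi_n^{-1}$ is holomorphic and injective in
$\Phi_n(L_n^\circ)$ for $m\ge n$.

The maps $\Phi_n$ converge uniformly to a map $\Phi$ with
$|\Phi-\id|\le1/2$, which is holomorphic in $N^\circ$. This bound prevents
$\Phi$ from being constant on $\D$. By Hurwitz's theorem,
$\Phi\circ\Phi_n^{-1}$ is univalent in $\Phi_n(\Delta(0,n))$ for every
$n\ge1$. Thus $\Phi$ is injective and proper, and is a homeomorphism of
$\C$. By \eqref{eq:consistent}, we may define
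$f=g_n\circ\Phi_n\circ\Phi^{-1}$ on $\Phi(L_n)$. This function is
holomorphic and locally univalent in each $\Phi(\Delta(0,n))$, and
$f\circ\Phi=g$ on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
It remains to derive (ii) and (iii) from (i). Let $Z$ now denote the union
of $\supp\mu$ and the zeros of $\chi'$ in $\T\setminus\supp\mu$. These zeros
can accumulate only on $\supp\mu$, so $Z$ is compact, nonempty and polar.
The function $\chi$ is holomorphic and locally univalent near
$\Omega=\overline\D\setminus Z$.

By Evans's theorem \cite[Chapter~III]{Tsuji}, there is a probability measure
$\nu$ on $Z$ such that $U^\nu(\zeta)\to+\infty$ as $\dist(\zeta,Z)\to0$. Put
\[
 Q(\zeta)=\zeta\exp\left(-\int_Z
 \Log(1-\overline\xi\zeta)\dd\nu(\xi)\right).
\]
This function is holomorphic near $\Omega$ and tends to infinity at $Z$. It
satisfies $\re(\zeta Q'/Q)\ge1/2$ on $\Omega$. Hence $Q'\ne0$ on $\Omega$,
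and $Q$ is univalent and starlike in $\D$. For $e^{it}\notin Z$, the point
$Q(e^{it})$ lies on $\partial Q(\D)$ and has argument $(t+V_\nu(t))/2$. This
expression is strictly increasing and gains $2\pi$ over a period. So $Q$ is
injective on $\Omega$. Moreover, if $a=2Q(\xi_0)$ with
$\xi_0\in\T\setminus Z$, then $Q(\Omega)$ misses the ray $\{ta:t\ge1\}$.

It follows that $\psi=2+\sqrt{1-Q/a}$ is a proper injective immersion of
$\Omega$ into $\C$ with $\re\psi>2$. Such a map is injective on a
neighbourhood of $\Omega$. The set $N=\psi(\Omega)$ is an Arakelian set by
Lemma~\ref{lem:bordered}. Apply Proposition~\ref{prop:exact} to
$g=\chi\circ\psi^{-1}$, and put
\[
 \phi=\Phi\circ\psi\circ\chi^{-1}\colon S\longrightarrow\{z:\re z>1\}.
\]
Then $\phi$ is holomorphic and $f\circ\phi=\id$. By Lemma~\ref{lem:tips},
the preimage under $\chi$ of a segment from the origin to a tip ends in $Z$.
Thus $\phi$ tends to infinity along every such segment, and $S(f,\phi)=S$.
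This proves (ii).

Now let $X$ be any open Riemann surface. Thickening a properly embedded
smooth half-line, we obtain a closed subset of $X$ that is a smoothly
embedded closed half-plane. Its interior $W$ is conformally a disc, and its
boundary curve corresponds to an open arc of $\T$ different from $\T$. Send
a point outside this arc to infinity. This gives a conformal map
$\Lambda\colon\{\re z>-1\}\to W$ for which $\Lambda(\{\re z\ge0\})$ is
closed in $X$. By Lemma~\ref{lem:bordered} and
Theorem~\ref{thm:scheinberg}, there is $u\in\cO(X)$ with
\[
 |u(\Lambda(z))-z|<1\qquad(\re z\ge0).
\]
For $\re b>1$, Rouch\'e's theorem gives exactly one solution
$z(b)\in\Delta(b,1)$ of $u(\Lambda(z))=b$. It is simple and depends
holomorphically on $b$. Put $\widetilde f=f\circ u$ and
$\widetilde\phi(w)=\Lambda(z(\phi(w)))$. Then
$\widetilde f\circ\widetilde\phi=\id$ on $S$. Since
$u\circ\widetilde\phi=\phi$, the map $\widetilde\phi$ tends to infinity in
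$X$ along every segment from the origin to a tip. Hence
$S(\widetilde f,\widetilde\phi)=S$, which proves (iii).
\end{proof}

\begin{remark}\label{rem:final}
Theorem~\ref{thm:par} contains Gross's theorem for parabolic surfaces. If
$\supp\mu$ is polar, then $U^\mu=+\infty$ almost everywhere with respect to
$\mu$, because the restriction of $\mu$ to $\{U^\mu\le n\}$ has finite
energy. By \eqref{eq:V} and \eqref{eq:ES}, the set $E(S)$ then has measure
zero. In the other direction, the implication from (iv) to (ii) turns every
example on a parabolic surface, such as those of Kuramochi and Nagasaka,
into an entire function with the same Gross star.
\end{remark}

\end{document}
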